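\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sph}{{\mathbb{S}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Foliated Plateau problems in higher dimensions]{Foliated Plateau problems and boundary area rigidity in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be an area simple metric on the closed $n$-ball, so that each round
sphere in the boundary spans a unique minimal disc, which is strictly stable.
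For $n=3$, Alvarez, Lefeuvre, Lowe, and Smith proved that the Gauss lifts of
these discs foliate the unit tangent bundle, deduced boundary area rigidity,
and left higher dimensions open. We show that the foliation theorem is false
for every $n\geq 4$. For an open set of area simple metrics two of the discs
are tangent, the Bolker condition fails, and the Radon transform over the discs
satisfies no H\"older stability estimate. We also show that this is the only
obstruction. If the lifts do foliate, then in any dimension the transform has
finite dimensional kernel, it is injective for real-analytic and for generic
metrics, and for these metrics the areas of the $n$-parameter family of discs
determine the conformal factor locally and stably.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X\subset\R^n$, $n\geq3$, be the closed unit ball with a smooth metric $g$,
and put $m=n-1$. Fix a diffeomorphism $\alpha\colon\partial X\to\Sph^{n-1}$.
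The \emph{round spheres} of $\partial X$ are the sets
\[
c(\omega,t)=\{p\in\partial X:\omega\cdot\alpha(p)=t\},
\qquad \omega\in\Sph^{n-1},\quad \abs{t}<1 .
\]
A \emph{disc} is a smoothly embedded closed $m$-ball $D\subset X$ with
$D\cap\partial X=\partial D$. Following \cite{ALLS}, we call $g$
\emph{area simple} if $\partial X$ is strictly mean convex, each $c(\omega,t)$
bounds exactly one minimal disc $D(\omega,t)$, and this disc is strictly stable.
Write $\cA_g(\omega,t)$ for its area and
\[
R_gf(\omega,t)=\int_{D(\omega,t)}f\,dA_g .
\]
Our question is the following.
\emph{Do the discs $D(\omega,t)$ behave like the hyperplanes of Euclidean
space, and does $\cA_g$ determine $g$ within its conformal class?}
Both the data and the unknown are functions of $n$ variables, so the family of
discs is as small as one can expect.

Recovery of a metric from areas of minimal surfaces was studied by
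Alexakis--Balehowsky--Nachman~\cite{ABN} and
C\^arstea--Liimatainen--Tzou~\cite{CLT} in dimension three.
Busch--Liimatainen--Salo--Tzou~\cite{BLST} proved local rigidity in all
dimensions for real-analytic metrics satisfying an ampleness condition and for
conformal factors that vanish to infinite order on the boundary. The families of
surfaces in these papers are either infinite dimensional, or not explicit and of
more than the minimal dimension.

The round spheres were introduced by Alvarez--Lefeuvre--Lowe--Smith~\cite{ALLS}
for $n=3$. Their main geometric theorem says that for \emph{every} area simple
metric the Gauss lifts of the discs, that is, their sets of oriented unit normals,
foliate the unit tangent bundle $SX$ away from the normals to $\partial X$, and
that the Bolker condition holds. They deduce that $R_g$ has an elliptic normal
operator and finite dimensional kernel, and that generic area simple metrics are
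locally and stably rigid. They state the extension of these results to higher
dimensions as an open problem. We answer it for minimal hypersurfaces.

By a \emph{defining function} for $g$ we mean a smooth function
$T\colon X\times\Sph^{n-1}\to[-1,1]$ such that $T(p,\omega)=\omega\cdot\alpha(p)$
on $\partial X$, $d_xT$ vanishes nowhere, and the sets $\{T(\cdot,\omega)=t\}$,
$\abs{t}<1$, are minimal discs. Smoothness is required also at the \emph{poles}
$\alpha^{-1}(\pm\omega)$, where the discs collapse. Extend $T$ to be positively
homogeneous of degree one in $\theta\in\R^n\setminus\{0\}$ and set
\[
\nu=\frac{\nabla_xT}{\abs{\nabla_xT}_g},\qquad
\Phi=\partial_\theta T,\qquad J=\det\partial_x\Phi .
\]

\begin{thm} \label{thm:structure}
Suppose $n\geq3$ and $g$ is area simple. Then $g$ has a unique defining function,
which is real-analytic if $g$ and $\alpha$ are. All nearby metrics are area simple.
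Furthermore, the following are equivalent:
\begin{enumerate}[(a)]
\item the Gauss map $(x,\omega)\mapsto(x,\nu(x,\omega))$ is a diffeomorphism of
$X\times\Sph^{n-1}$ onto $SX$;
\item $J$ vanishes nowhere;
\item for each $\omega$, the map $\Phi(\cdot,\omega)\colon X\to\R^n$ is an embedding.
\end{enumerate}
\end{thm}

Condition (a) is the foliation property, and (c) is the Bolker condition.
We call $g$ \emph{foliating} if they hold. By \cite{ALLS}, they always hold when
$n=3$. Our first main result is that no other dimension has this property.

\begin{thm} \label{thm:counter}
Suppose $n\geq4$ and $\alpha$ is the identity. There exists a nonempty open set of
area simple metrics, which therefore contains real-analytic ones, such that for
each $g$ in this set:
\begin{enumerate}[(i)]
\item Two distinct discs $D(\omega,t)$ have the same oriented unit normal at an
interior point. In particular, the Gauss lifts do not foliate, and the Bolker
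condition fails.
\item There exist real smooth functions $f_\lambda$, $\lambda\to\infty$, supported
in a fixed compact subset of the interior of $X$, such that
$\norm{f_\lambda}_{L^2}\geq1$, each norm $\norm{f_\lambda}_{C^k}$ grows at most
polynomially in $\lambda$, and $\norm{R_gf_\lambda}_{C^k}=O(\lambda^{-l})$ for all
$k$ and $l$.
\item The estimate \eqref{eq:stability} below is false for every $\mu>\frac12$ and
every choice of $N$, $C$, and $\delta$.
\end{enumerate}
\end{thm}

By (ii), $R_g^*R_g$ is not an elliptic pseudodifferential operator, and $R_g$
satisfies no conditional H\"older estimate. Our second main result is that the
rigidity theory does extend once foliation is assumed.

\begin{thm} \label{thm:rigidity}
Suppose $n\geq3$ and $g$ is foliating.
\begin{enumerate}[(i)]
\item The kernel of $R_g$ on $L^2(X)$ is finite dimensional, and its elements are
smooth and vanish to infinite order on $\partial X$. It is trivial if $g$ and
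$\alpha$ are real-analytic.
\item The foliating metrics with injective $R_g$ form an open set. If $\alpha$ is
real-analytic, this set is dense among the foliating metrics.
\item If $R_g$ is injective and $0<\mu<1$, then there exist $N$, $C$, and
$\delta>0$ such that
\begin{equation} \label{eq:stability}
\norm{f}_{L^2}\leq C\norm{\cA_{e^{2f}g}-\cA_g}_{L^\infty}^{\mu}
\qquad\text{for all smooth $f$ with } \norm{f}_{C^N}\leq\delta .
\end{equation}
In particular, for such $f$, $\cA_{e^{2f}g}=\cA_g$ implies $f=0$.
\end{enumerate}
\end{thm}

The role of the dimension is as follows. On each disc, $\Phi$ is the extension of
$\alpha$ by solutions of a conductivity equation. On a two dimensional disc such
an extension is a diffeomorphism, by theorems of Rad\'o--Kneser--Choquet type. In
three or more variables it can fold; see Laugesen~\cite{Laugesen},
Briane--Milton--Nesi~\cite{BMN}, and Capdeboscq~\cite{Capdeboscq}. As in the last
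two papers, we produce a fold with a highly conducting inclusion. Two further
things are needed: to realize the conductivity by a metric for which \emph{all}
round spheres span unique stable discs, and to prevent the other discs from seeing
what the folded disc misses.

In section~\ref{sec:simple} we collect basic facts on defining functions. We study
the discs away from the poles in section~\ref{sec:away} and near the poles in
section~\ref{sec:poles}. Theorem~\ref{thm:structure} is proved in
section~\ref{sec:gauss} and Theorem~\ref{thm:rigidity} in
section~\ref{sec:foliating}. In section~\ref{sec:family} we construct a large
family of area simple metrics, and in section~\ref{sec:counter} we use it to prove
Theorem~\ref{thm:counter}. Section~\ref{sec:remarks} describes what survives
without foliation and what we do not decide.

\section{Area simple metrics} \label{sec:simple}

Metrics carry the $C^\infty$ topology. A function on $X$ is real-analytic if it
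extends real-analytically to a neighborhood of $X$. We say that an object depends
\emph{regularly} on the metric if for each $k$ there is a $K$ such that the object
is a Lipschitz function, with values in $C^k$, of the smooth metrics in a
$C^K$-ball around $g$.

\begin{lemma} \label{lem:max}
Suppose $F$ has no critical points and has minimal level sets, and $\Sigma$ is a
minimal hypersurface. Then $F|_\Sigma$ satisfies the strong maximum principle and
the Hopf lemma.
\end{lemma}

\begin{proof}
Let $\nu_F$ and $\nu_\Sigma$ be the two unit normals. Minimality of the level sets
and of $\Sigma$ gives
$\Delta_\Sigma F=\nabla^2F(\nu_F,\nu_F)-\nabla^2F(\nu_\Sigma,\nu_\Sigma)$.
Hence locally $\abs{\Delta_\Sigma F}\leq C\abs{\nabla^\Sigma F}$, and $F|_\Sigma$
solves a linear elliptic equation with locally bounded drift and no term of order
zero.
\end{proof}

\begin{lemma} \label{lem:calib}
Suppose $\partial X$ is strictly mean convex and $g$ has a defining function $T$.
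Then $g$ is area simple. Each $D(\omega,t)$ minimizes area, its area is at most
that of $\partial X$, and $\{T(\cdot,\omega)<t\}$ minimizes perimeter in the
interior of $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}, $T(\cdot,\omega)$ is constant on any minimal disc bounded
by $c(\omega,t)$. This gives uniqueness. The function $1/\abs{\nabla T}$ is a
positive Jacobi field on the closed disc, which gives strict stability. Finally,
$\dv\nu=0$ on $X$, so $\nu$ is a calibration.
\end{proof}

\begin{example}
Take a geodesic ball in Euclidean space, in hyperbolic space, or with closure in an
open hemisphere. In projective coordinates centered at its center, scaled so that
the ball is $X$, hyperplanes are totally geodesic. With $\alpha$ the identity we
have $T=\omega\cdot x$ and $\Phi=x$. Theorem~\ref{thm:rigidity}(iii) therefore
applies, in every dimension, to all smooth metrics near these.
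\end{example}

\section{Away from the poles} \label{sec:away}

\begin{lemma} \label{lem:away}
Suppose $g$ is area simple and $\abs{t_0}<1$. For $(\omega,t)$ near
$(\omega_0,t_0)$, the discs $D(\omega,t)$ are the level sets of a smooth function
$T(x,\omega)$ with $d_xT\neq0$, defined for $x$ in a neighborhood of
$D_0=D(\omega_0,t_0)$ in $X$. This family of minimal discs persists for nearby
metrics and depends regularly on the metric. If $g$ and $\alpha$ are real-analytic,
then so is $T$.
\end{lemma}

\begin{proof}
If $D_0$ were tangent to $\partial X$ at a point, then by strict mean convexity the
distance to $\partial X$ would be superharmonic on $D_0$ near that point. This
contradicts the Hopf lemma. So there is a vector field transversal to $D_0$ and
tangent to $\partial X$. Its flow identifies a neighborhood of $D_0$ with
$D_0\times(-\delta,\delta)$, and nearby round spheres become graphs over
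$\partial D_0$.

The Jacobi operator with Dirichlet conditions is invertible. By the implicit
function theorem in $C^{2,1/2}(D_0)$ and Schauder estimates, the nearby round
spheres bound minimal graphs, which depend smoothly on $(\omega,t)$ and regularly
on the metric. For $g$ these graphs are the $D(\omega,t)$, by uniqueness. Their
variation in $t$ is a Jacobi field with boundary values of one strict sign. By
strict stability it vanishes nowhere, so we can solve for $t=T(x,\omega)$.

In the real-analytic case, $D_0$ is real-analytic up to the boundary by Morrey's
theorem \cite{Morrey}. By approximation we take the vector field to be polynomial.
The solution is then holomorphic in $(\omega,t)$ in a complex neighborhood of
$(\omega_0,t_0)$, and so is harmonic in the real and imaginary parts of these
parameters. Add the Laplacian in these variables to the equation. The result is a
real-analytic strongly elliptic Dirichlet problem in all the variables, and
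Morrey's theorem gives joint analyticity up to the boundary.
\end{proof}

\section{Near the poles} \label{sec:poles}

Near a pole we solve on the quadric model, where everything is polynomial, and then
pass to the vertex. This scheme is used in \cite{LNR} for holomorphic extension
at elliptic CR singularities, and in \cite{ALLS} for small discs when $n=3$.

Let $\omega$ be near $\omega_0$, and let $e_1(\omega),\ldots,e_m(\omega)$ be a
real-analytic orthonormal frame of $\omega^\perp$. Near $\alpha^{-1}(\omega)$ use
the coordinates
\[
y_i=\frac{\alpha\cdot e_i(\omega)}{\sqrt{1+\alpha\cdot\omega}},\qquad z=1-\abs{x},
\]
where $\alpha$ is evaluated at $x/\abs{x}$. Then
$c(\omega,1-r)=\{z=0,\ \abs{y}^2=r\}$. A graph $z=u(y)$ is minimal when
\[
a^{ij}(y,u,\nabla u)u_{ij}+b(y,u,\nabla u)=0 .
\]
Here $[a^{ij}]$ is positive definite, $b(0,0,0)>0$ by strict mean convexity, and we
suppress the dependence on $\omega$. Put $r=\epsilon^2$, $y=\epsilon Y$, and
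$u=\epsilon^2U$. The Plateau problem becomes
\begin{equation} \label{eq:scaled}
a^{ij}(\epsilon Y,\epsilon^2U,\epsilon\nabla U)U_{ij}
+b(\epsilon Y,\epsilon^2U,\epsilon\nabla U)=0\ \text{ for }\abs{Y}<1,
\qquad U=0\ \text{ for }\abs{Y}=1 .
\end{equation}
At $\epsilon=0$ the solution is $U_0=\kappa(1-\abs{Y}^2)$ with $\kappa>0$. The
implicit function theorem gives a solution $U(\epsilon,Y)$ for small $\epsilon$ of
either sign. It is smooth in $(\epsilon,Y,\omega)$, depends regularly on the
metric, and is positive for $\abs{Y}<1$. Its graph is therefore a disc, and equals
$D(\omega,1-r)$ if $g$ is area simple. Local uniqueness gives
$U(-\epsilon,-Y)=U(\epsilon,Y)$. Let $\sum_k\epsilon^kU_k(Y)$ be the Taylor series
of $U$ in $\epsilon$.

\begin{lemma} \label{lem:poly}
$U_k$ is a polynomial of degree at most $k+2$, and
$p_k(y,r)=\epsilon^{k+2}U_k(y/\epsilon)$ is a linear combination of the monomials
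$y^\beta r^l$ with $\abs{\beta}+2l=k+2$.
\end{lemma}

\begin{proof}
Let $L=a^{ij}(0,0,0)\partial_i\partial_j$. The map
$q\mapsto L\bigl((1-\abs{Y}^2)q\bigr)$ takes polynomials of degree at most $k$ to
themselves. It is injective by the maximum principle, and hence onto. (This is
Fischer's classical argument.)

Assume the degree bound for $U_0,\ldots,U_{k-1}$. For $j\leq k$, the coefficient of
$\epsilon^j$ in each of $\epsilon Y$, $\epsilon^2U$, and $\epsilon\nabla U$ is a
polynomial of degree at most $j$. The same holds for $U_{ij}$ when $j<k$, and the
property is preserved by products. So the coefficient of $\epsilon^k$ in
\eqref{eq:scaled} says that $LU_k$ is a polynomial of degree at most $k$. As $U_k$
vanishes on the unit sphere, the degree bound follows. The second claim follows
from $U_k(-Y)=(-1)^kU_k(Y)$.
\end{proof}

\begin{lemma} \label{lem:pole}
Near $\alpha^{-1}(\omega)$ the discs just constructed are the level sets of a
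smooth function $T(x,\omega)$ with $d_xT\neq0$, including at the pole. It depends
regularly on the metric, and it is real-analytic if $g$ and $\alpha$ are.
\end{lemma}

\begin{proof}
Regard $u$ as a function of $(y,r,\omega)$ for $\abs{y}^2\leq r$. For each $N$,
\[
u-\sum_{k<N}p_k=r^{1+N/2}E_N\bigl(\sqrt r,\,y/\sqrt r,\,\omega\bigr)
\]
with $E_N$ smooth. Derivatives of order $l$ of the right side are
$O(r^{1+N/2-l})$. So all derivatives of $u$ extend continuously to $(y,r)=(0,0)$,
and $u$ is smooth up to the boundary of the solid paraboloid. The same formula
bounds each $C^l$ norm of $u$ linearly by a higher norm of $U$, which gives the
regular dependence.

In the real-analytic case, $U$ is holomorphic in $(\epsilon,\omega)$ with values in
$C^{2,1/2}$. Thus $\abs{U_k}\leq C^{k+1}$ on the unit ball, uniformly for $\omega$
in a complex neighborhood of $\omega_0$. The coefficients of a polynomial of degree
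$k+2$ are bounded by $C^{k+2}$ times its supremum on the unit ball. Hence
$\sum p_k$ converges in a full complex neighborhood of $(0,0,\omega_0)$, and its
sum extends $u$.

Finally, $p_0=\kappa(r-\abs{y}^2)$, so $u_r(0,0)>0$. Therefore
$(y,r)\mapsto(y,u)$ is a local diffeomorphism from $\{r\geq\abs{y}^2\}$ to
$\{z\geq0\}$, and we take $T=1-r$.
\end{proof}

\section{The defining function and the Gauss map} \label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $\omega$, and let $D(\omega,\pm1)$ be the poles. Note that
$D(-\omega,-t)=D(\omega,t)$. By Lemmas~\ref{lem:away} and \ref{lem:pole}, the set
$\{(x,t):x\in D(\omega,t),\ \abs{t}\leq1\}$ is compact and is locally a graph over
a relatively open subset of $X$. So it is a covering space of $X$. A boundary point
lies on exactly one $D(\omega,t)$, so there is one sheet, and the local functions
$T$ form a defining function. Uniqueness is clear.

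For a nearby metric use finitely many of the local families. They agree on overlaps
by the uniqueness in the implicit function theorem, and the same argument gives a
defining function. By Lemma~\ref{lem:calib} the nearby metric is area simple.
We also see that \emph{$T$ depends regularly on the metric}.

The homogeneous map $\theta\mapsto d_xT(x,\theta)$ has Jacobian $J$. So (b) says
that $\nu(x,\cdot)$ is a local diffeomorphism between spheres for each $x$. These
spheres are simply connected, so (a) and (b) are equivalent.

Clearly (c) implies (b). Suppose (b) holds. On $\partial X$ we have
$\Phi(\cdot,\omega)=\alpha$. As $J$ has constant sign, the number of preimages of a
point off $\Sph^{n-1}$ is the absolute value of the winding number of $\alpha$
about that point. It is one inside the sphere and zero outside. The map is open on
the interior of $X$, so no interior point goes to the sphere. This proves (c).
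\end{proof}

Varying $t$ and $\theta_j$ in the equation $T=t$ shows that $1/\abs{\nabla T}$ and
$\Phi_j/\abs{\nabla T}$ are Jacobi fields on $D=D(\omega,t)$. Their quotient
therefore satisfies
\begin{equation} \label{eq:conductivity}
\dv_D\bigl(\abs{\nabla T}^{-2}\nabla^D\Phi_j\bigr)=0,\qquad
\Phi|_{\partial D}=\alpha .
\end{equation}

The next lemma does not require $g$ to be foliating.

\begin{lemma} \label{lem:quadratic}
Suppose $g$ is area simple. There exist $K$ and $C$ such that, if $\norm{f}_{C^K}$
is small,
\[
\norm{\cA_{e^{2f}g}-\cA_g-mR_gf}_{L^\infty}\leq C\norm{f}_{C^K}^2 .
\]
\end{lemma}

\begin{proof}
Let $g'=e^{2f}g$. The discs of each metric are competitors for the other, so
Lemma~\ref{lem:calib} gives
\[
mR_{g'}f-C\norm{f}_{L^\infty}^2\leq\cA_{g'}-\cA_g
\leq mR_gf+C\norm{f}_{L^\infty}^2 .
\]
Let $\mathbf n$ be the outer normal of $\partial X$. As $\dv\nu=0$,
\[
R_gf(\omega,t)=\int_{\{T<t\}}df(\nu)\,dV_g
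-\int_{\partial X\cap\{T<t\}}f\,g(\nu,\mathbf n)\,dA_g ,
\]
and likewise for $g'$ and its defining function $T'$. The two boundary regions
coincide. By the coarea formula, the two solid regions differ by a set of volume
$O(\norm{T'-T}_{L^\infty})$. Regular dependence now gives
$\abs{R_{g'}f-R_gf}\leq C\norm{f}_{C^1}\norm{f}_{C^K}$.
\end{proof}

\section{The foliating case} \label{sec:foliating}

With Theorem~\ref{thm:structure} in hand, $R_g$ is a generalized Radon transform in
the sense of Beylkin~\cite{Beylkin}. The treatment of the normal operator and of
genericity in this section follows \cite{Beylkin,SU,HZ,ALLS}.

Put $w(x,\theta)=\abs{\nabla T}_g(x,\theta/\abs{\theta})\sqrt{\det g}$ and
\[
\cF f(\theta)=\int_Xe^{-iT(x,\theta)}w(x,\theta)f(x)\,dx
=\int_{-1}^1e^{-i\abs{\theta}t}R_gf(\theta/\abs{\theta},t)\,dt .
\]
So $\cF$ and $R_g$ have the same kernel, and
$\norm{\cF f}_{L^\infty}\leq2\norm{R_gf}_{L^\infty}$. Functions on $X$ are extended
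by zero.

\begin{lemma} \label{lem:normal}
Suppose $g$ is foliating. Uniformly for metrics near $g$,
\begin{align}
\norm{f}_{L^2}&\leq C\norm{\cF f}_{L^2(\R^n)}+C\norm{f}_{H^{-1}(\R^n)},
\label{eq:garding}\\
\norm{(1+\abs{\theta})^{1/4}\cF f}_{L^2(\R^n)}&\leq C\norm{f}_{H^{1/4}(X)}.
\label{eq:bounded}
\end{align}
If $f\in L^2(X)$ and $\cF f=0$, then $f\in C^\infty(\R^n)$. If in addition $g$ and
$\alpha$ are real-analytic, then $f=0$.
\end{lemma}

\begin{proof}
Extend $T$ and $w$ by a continuous linear extension operator to an open ball
$X_1\supset X$, so small that (a) and (c) persist. The operator $P=\cF^*\cF$ has
Schwartz kernel
\[
\int e^{i(T(x,\theta)-T(x',\theta))}w(x,\theta)w(x',\theta)\,d\theta .
\]
By (c) the phase has no critical points in $\theta$ when $x\neq x'$, so the kernel
is smooth off the diagonal. Near the diagonal the phase is $(x-x')\cdot\xi$, where
\[
\xi=\int_0^1d_xT\bigl(x'+\tau(x-x'),\theta\bigr)\,d\tau .
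\]
By (a), $\theta\mapsto\xi$ is a homogeneous diffeomorphism. Changing variables, we
find that $P$ is a pseudodifferential operator on $X_1$ whose amplitude is positive
and homogeneous of degree zero. Now \eqref{eq:garding} is G\aa rding's inequality,
and the smoothness of $f$ is elliptic regularity. In the same way
$\cF^*(1+\abs{\theta}^2)^{1/4}\cF$ has order $\frac12$. Extension by zero is bounded
on $H^{1/4}$, so \eqref{eq:bounded} follows. The constants involve only finitely
many derivatives of $T$ and $w$, so they are uniform.

In the real-analytic case use the real-analytic extensions of $T$ and $w$. The
amplitude above is then real-analytic for $\xi\neq0$. Off the diagonal, the kernel
is a constant times
\[
\int_{\Sph^{n-1}}\bigl(G(\omega)+i0\bigr)^{-n}w(x,\omega)w(x',\omega)\,d\omega,
\qquad G=T(x,\cdot)-T(x',\cdot).
\]
By (c), $G$ and its spherical gradient have no common zero. Pushing the sphere
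slightly into its complexification in the direction $i\nabla G$ shows that the
kernel is real-analytic there. Thus $P$ is an elliptic analytic pseudodifferential
operator. For such an operator, a compactly supported distribution $f$ is
real-analytic wherever $Pf$ is \cite[Chapter V]{Treves}. So $f$ is real-analytic on
$X_1$ and vanishes outside $X$, and hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Part (i) follows from Lemma~\ref{lem:normal} and the compactness of
$L^2(X)\subset H^{-1}(\R^n)$.

Condition (b) is open. Suppose $R_g$ is injective. We claim that
\begin{equation} \label{eq:lower}
\norm{f}_{L^2}\leq C\norm{\cF_{g'}f}_{L^2}
\end{equation}
for all $g'$ near $g$. Otherwise there are $g_j\to g$ and unit vectors $f_j$ with
$\cF_{g_j}f_j\to0$ in $L^2$. A subsequence converges weakly to some $f$, and
$f\neq0$ by \eqref{eq:garding}. As $\cF_{g_j}f_j\to\cF_gf$ pointwise, we get
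$\cF_gf=0$, a contradiction. This proves the openness in (ii). Density follows from
(i), as real-analytic metrics are dense.

For (iii), let $\norm{f}_{C^N}\leq\delta\leq1$ and $a=\norm{f}_{L^2}>0$. Split the
right side of \eqref{eq:lower} at $\abs{\theta}=\lambda\geq1$. By
\eqref{eq:bounded} and interpolation,
\[
a\leq C\lambda^{n/2}\norm{R_gf}_{L^\infty}+C\lambda^{-1/4}a^{1-1/(4N)} .
\]
Take $\lambda$ to be a large multiple of $a^{-1/N}$. This gives
$a^{1+n/(2N)}\leq C\norm{R_gf}_{L^\infty}$. If $N$ is large, interpolation also
gives $\norm{f}_{C^K}\leq Ca^{3/4}$. By Lemma~\ref{lem:quadratic},
\[
a^{1+n/(2N)}\leq C\norm{\cA_{e^{2f}g}-\cA_g}_{L^\infty}+Ca^{3/2}.
\]
Choose $N$ so large that $1+n/(2N)\leq\min\{5/4,1/\mu\}$. For small $\delta$ the
last term is absorbed, and \eqref{eq:stability} follows.
\end{proof}

\section{A family of area simple metrics} \label{sec:family}

In this section and the next, $\alpha$ is the identity, $x=(y,s)\in\R^m\times\R$,
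and $B$ is the open unit ball of $\R^m$. For a smooth positive function $\rho$ on
$\R^m$ let
\[
g_\rho=\rho(y)^{2/m}\bigl(\abs{dy}^2+\rho(y)^{-2}ds^2\bigr).
\]
A direct computation shows that the level sets of a function $F$ have mean curvature
\begin{equation} \label{eq:meancurv}
\rho^{-1/m}\dv\frac{(F_y,\ \rho^2F_s)}{\sqrt{\abs{F_y}^2+\rho^2F_s^2}},
\end{equation}
where the divergence is Euclidean. In particular, all vertical hyperplanes and all
horizontal hyperplanes are minimal. A graph $s=u(y)$ has area $\int W\,dy$, where
$W=\sqrt{\rho^2+\abs{\nabla u}^2}$, and it is minimal when $\dv(\nabla u/W)=0$,
that is,
\begin{equation} \label{eq:graph}
\Bigl(\delta_{ij}-\frac{u_iu_j}{W^2}\Bigr)u_{ij}
-\frac{\rho\,\nabla\rho\cdot\nabla u}{W^2}=0 .
\end{equation}

\begin{prop} \label{prop:family}
If $\abs{\nabla\rho}\leq1$, then $g_\rho$ is area simple. The round sphere in a
vertical hyperplane bounds the flat disc. The round sphere in the hyperplane
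$s=\ell(y)$, $\ell$ affine, bounds the graph of the solution of \eqref{eq:graph} on
the solid ellipsoid $E=\{\abs{y}^2+\ell(y)^2<1\}$ with boundary values $\ell$.
\end{prop}

\begin{proof}
For $F=\abs{x}^2$, the expression \eqref{eq:meancurv} is a positive multiple of
\[
(m-1+\rho^2)\abs{y}^2+m\rho^2s^2-\rho s^2\,y\cdot\nabla\rho .
\]
On $\partial X$ the last term is at most $\frac12(\abs{y}^2+\rho^2s^2)$ in absolute
value. So $\partial X$ is strictly mean convex.

We solve the Dirichlet problem on $E$ by the method of continuity, with boundary
values $\tau\ell$, $0\leq\tau\leq1$. The linearization has no term of order zero.
The equation has divergence form, so it suffices to bound $u$ in $C^1$
\cite[Chapter 13]{GT}. Let $\psi=1-\abs{y}^2-\ell^2$, so that $\nabla^2\psi\leq-2I$.
The coefficient matrix in \eqref{eq:graph} has trace at least $m-1$, and the last
term is at most $\frac12$ in absolute value. Hence $\tau\ell\pm\psi$ are barriers.
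They bound $u$ on $E$ and $\nabla u$ on $\partial E$.

For the interior we use the usual maximum principle for the angle function, as in
\cite{DHL}. On the graph $\Sigma$, the normal component $\Theta=\rho^{1/m}/W$ of the
Killing field $\partial_s$ is a positive Jacobi field. So
$\Delta_\Sigma\Theta\leq C\Theta$, and by minimality $\abs{\Delta_\Sigma s}\leq C$.
At an interior maximum of $e^{Ms}/\Theta$ we have
$\nabla^\Sigma\log\Theta=M\nabla^\Sigma s$, and therefore
\[
0\geq-CM-C+M^2\abs{\nabla^\Sigma s}^2,\qquad
\abs{\nabla^\Sigma s}^2=\rho^{2-2/m}\abs{\nabla u}^2/W^2 .
\]
For large $M$ this forces $\abs{\nabla u}\leq\rho$ at that point. In all cases
$e^{Ms}/\Theta$ is bounded a priori, and so is $\nabla u$. Thus the solution exists,
and it is smooth on $\overline E$.

By strict mean convexity, $\pm\sqrt{1-\abs{y}^2}$ are a strict supersolution and a
strict subsolution in $B$. So the graph over $E$ lies in the interior of $X$, and
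the graph over $\overline E$ is a disc. It is strictly stable as $\Theta>0$.

Let $\Sigma'$ be any minimal disc with the same boundary. Lemma~\ref{lem:max},
applied to the linear functions of $y$, shows that the interior of $\Sigma'$ lies
over $E$. Applied to $s-u(y)$, it then shows that $\Sigma'$ is the graph. For a
vertical hyperplane, the parallel hyperplanes give both uniqueness and a positive
Jacobi field.
\end{proof}

For these metrics $T(x,e_n)=s$. By \eqref{eq:conductivity}, on the equatorial disc
we have $\Phi\bigl((y,0),e_n\bigr)=(v(y),0)$, where $v=(v_1,\ldots,v_m)$ solves
\begin{equation} \label{eq:sigma}
\dv(\rho^{-1}\nabla v_i)=0\ \text{ in }B,\qquad v_i=y_i\ \text{ on }\partial B .
\end{equation}
Moreover $J\bigl((y,0),e_n\bigr)=\det Dv(y)$. Multiplying $\rho$ by a small constant
does not change \eqref{eq:sigma}. So \emph{every} smooth positive conductivity
on $\overline B$ occurs for an area simple metric.

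\begin{lemma} \label{lem:mirror}
Suppose $\abs{\nabla\rho}\leq1$ and $\rho$ is even in $y_i$. If $D(\omega,t)$ has a
horizontal tangent plane at an interior point $x$ with $y_i=0$, then $\omega_i=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume $\omega_i>0$. Let $D'$ be the mirror image of $D(\omega,t)$
in $\{y_i=0\}$. It is a graph over an ellipsoid, so $D'_+=D'\cap\{y_i>0\}$ is
connected. On the boundary of $D'_+$, the function $T(\cdot,\omega)$ equals $t$ on
the mirror and equals $t+2\omega_iy_i$ on $\partial X$. So it is nonconstant on
$D'_+$, and by Lemma~\ref{lem:max} it attains its minimum at $x$, with nonzero
derivative along $D'$. But $D'$ and $D(\omega,t)$ are both horizontal at $x$, which
is a contradiction.
\end{proof}

\section{The counterexample} \label{sec:counter}

Now let $m\geq3$. Write $y=(y_1,y')$, $p=\frac12e_1$, and
$I=\{\tau e_1:\abs{\tau}\leq\frac14\}$. For $0<\eta<r<\frac18$ let
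\[
P_\pm=\{y_1=\pm\tfrac12,\ \eta\leq\abs{y'}\leq r\},\qquad
Z=P_+\cup P_-\cup\{\abs{y_1}\leq\tfrac12,\ y'=\pm re_2\}.
\]
So $Z$ consists of two plates with small holes, joined by two wires. It is compact
and connected, has measure zero, misses the $y_1$-axis, and is invariant under the
coordinate reflections. Let $\mathcal H$ be the set of $V\in H^1(B)$ that equal
$y_1$ on $\partial B$, satisfy $\abs{V}\leq1$, and are harmonic on $B\setminus Z$.

\begin{lemma} \label{lem:plates}
We can choose $r$ and $\eta$ so that each $V\in\mathcal H$ satisfies
$\partial_1V\geq\frac12$ on $I\cup\{p\}$ and $\abs{V-y_1}\leq\frac1{16}$ on $I$, and
so that $\abs{V(p)}\leq\frac1{16}$ whenever $V$ has zero trace on $P_+$.
\end{lemma}

\begin{proof}
As $m\geq3$, segments have zero capacity, so $h=V-y_1$ is harmonic off
$P_+\cup P_-$. Outside the balls of radius $r$ about $\pm p$, the maximum principle
gives
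\[
\abs{h}\leq2r^{m-2}\bigl(\abs{y-p}^{2-m}+\abs{y+p}^{2-m}\bigr).
\]
Thus $h$ and $\nabla h$ are $O(r^{m-2})$ on $I$. Consider the odd part of $h$ with
respect to the plane $\{y_1=\frac12\}$. It has zero trace on the plane because
$h\in H^1$, so it is harmonic in the whole ball $\{\abs{y-p}<\frac14\}$. It is
$O(r^{m-2})$ on the boundary of this ball, so $\partial_1h(p)=O(r^{m-2})$. These
bounds do not depend on $\eta$, and we now fix $r$ small.

Suppose $V$ vanishes on $P_+$, and let $M(\varrho)$ be the supremum of $\abs{V}$ on
$\{\abs{y-p}\leq\varrho\}$. If $2\eta\leq\varrho\leq r/2$, then in the ball of
radius $2\varrho$ about $p$ the plate has harmonic measure at least $c(m)>0$ from
all points at distance $\varrho$ from $p$. Hence $M(\varrho)\leq(1-c)M(2\varrho)$.
Iterating, we get $\abs{V(p)}\leq\frac1{16}$ once $\eta/r$ is small.
\end{proof}

Let $N_j$ be the open $1/j$-neighborhood of $Z$. Take a smooth $\chi_j\geq0$ that is
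even in each variable and positive exactly on $N_j$. Put
\[
\sigma_j=1+k_j\chi_j,\qquad \rho_j=\epsilon_j/\sigma_j ,
\]
where $0<\epsilon_j\leq1$ is so small that $\abs{\nabla\rho_j}\leq1$, and $k_j$ is
chosen as follows. Let $v^j$ be the solution of \eqref{eq:sigma} for $\rho_j$. Fix a
smooth $\varphi$ equal to $y_1$ near $\partial B$ and to zero near $Z$. Comparison
with $\varphi$ gives, for large $j$,
\begin{equation} \label{eq:energy}
\int_B\sigma_j\abs{\nabla v_1^j}^2\leq\int_B\abs{\nabla\varphi}^2 .
\end{equation}
Keep $j$ fixed and let $k_j\to\infty$. After division by $k_j$ the equation is
locally uniformly elliptic on $N_j$. By \eqref{eq:energy}, every limit of $v_1^j$ is
constant on the connected set $N_j$, and the constant is zero because $v_1^j$ is odd
in $y_1$. We may therefore choose $k_j$ so that $\abs{v^j_1}\leq1/j$ on $Z$.

\begin{lemma} \label{lem:fold}
For infinitely many $j$ there exists $q\in I$ with $v^j(q)=v^j(p)$, such that
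$\det Dv^j$ is positive at $p$ and $q$ and is negative at some point between them.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, a subsequence of $v_1^j$ converges weakly in $H^1(B)$ and in
$C^1_{loc}(B\setminus Z)$ to some $V\in\mathcal H$ with zero trace on $P_+$. By
Lemma~\ref{lem:plates}, for large $j$ in the subsequence we have
$\partial_1v_1^j>0$ on $I\cup\{p\}$, and $v_1^j(q)=v_1^j(p)$ for some $q\in I$.
Consequently $\partial_1v_1^j<0$ somewhere between $q$ and $p$.

For $i\geq2$, the function $v_i^j$ is odd in $y_i$ and positive for $y_i>0$. So on
the $y_1$-axis it vanishes, and by the Hopf lemma its gradient is a positive
multiple of $e_i$. Therefore $\det Dv^j$ has the sign of $\partial_1v_1^j$ there.
\end{proof}

The next lemma is the point at which we must control all the discs at once.

\begin{lemma} \label{lem:alone}
For large $j$, the equatorial disc is the only disc $D(\omega,t)$ of $g_{\rho_j}$
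with a horizontal tangent plane at a point of $(I\cup\{p\})\times\{0\}$.
\end{lemma}

\begin{proof}
Suppose that along a subsequence another disc is horizontal at such a point
$(\bar y_j,0)$. By Lemma~\ref{lem:mirror} it is the graph of a function $u_j$ over an
ellipsoid $E_j$, with boundary values $a_jy_1+t_j$ and $a_j\neq0$. Put
$b_j=a_j/\epsilon_j$ and $U_j=(u_j-t_j)/\epsilon_j$. Then $\nabla U_j(\bar y_j)=0$,
and $U_j$ minimizes
\[
\int_{E_j}\sqrt{\sigma_j^{-2}+\abs{\nabla U}^2}\,dy
\]
among functions with boundary values $b_jy_1$. After passing to a subsequence there
are two cases.

\textbf{Case 1:} $\abs{b_j}$ is bounded away from zero.

The integrand is at most $\sqrt{1+\abs{\nabla U}^2}$. It differs from this by at most
one, and only on $N_j$. So the Euclidean area of the graph of $U_j$ exceeds that of
the flat graph of $b_jy_1$ by at most $\abs{N_j}$. If $\mathbf n$ and $\mathbf n_j$
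are the upward Euclidean normals of the two graphs, this says that
\[
\frac12\int_{\operatorname{graph}U_j}\abs{\mathbf n-\mathbf n_j}^2\,dA
\leq\abs{N_j}\to0 .
\]
In the coordinates $(y,(s-t_j)/\epsilon_j)$, a ball of fixed radius about the point
of tangency lies inside $X$ and misses $N_j\times\R$. In this ball the metric is a
constant multiple of the Euclidean one, and by Lemma~\ref{lem:calib} the graph bounds
a set of least perimeter. De Giorgi's regularity theorem says that for such a set,
small excess with respect to $\mathbf n_j$ forces the normal at the center to be
close to $\mathbf n_j$; see \cite[Chapter 26]{Maggi}. But that normal is vertical,
while $\mathbf n_j$ stays away from the vertical. This is a contradiction.

\textbf{Case 2:} $b_j\to0$.

Put $V_j=U_j/b_j$. By the maximum principle $\abs{V_j}\leq1$, and since
$u_j(\bar y_j)=0$ we have $\abs{t_j}\leq\abs{a_j}\to0$. So $E_j\subset B$ tends to
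$B$. Extend $V_j$ by $y_1$ outside $E_j$. The function
$\sqrt{\kappa^2+\xi^2}-\kappa$ decreases in $\kappa$. Comparing $U_j$ with
$b_j\varphi$, we therefore obtain
\[
\int_{2B}b_j^{-2}\Bigl(\sqrt{1+b_j^2\abs{\nabla V_j}^2}-1\Bigr)\,dy\leq C .
\]
The function $b^{-2}(\sqrt{1+b^2\xi^2}-1)$ increases to $\xi^2/2$ as $b\downarrow0$.
So a subsequence of $V_j$ converges in $L^1$ to a function $V$ of bounded variation.
Use lower semicontinuity for each fixed $b$, and then let $b\to0$. This shows that
$V\in H^1(2B)$, and $V=y_1$ outside $B$.

On compact subsets of $B\setminus Z$, the function $U_j$ eventually solves the
Euclidean minimal surface equation, and $\abs{U_j}\leq\abs{b_j}$. By the interior
gradient estimate \cite[Chapter 16]{GT} and Schauder estimates, $V_j\to V$ in
$C^1_{loc}(B\setminus Z)$ and $V$ is harmonic there. Thus $V\in\mathcal H$ has a
critical point in $I\cup\{p\}$, contradicting Lemma~\ref{lem:plates}.
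\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $j$ as in Lemmas~\ref{lem:fold} and \ref{lem:alone}. For $g_{\rho_j}$ there are
distinct interior points $x_1$, $x_2$, and $x_3$ such that
\begin{enumerate}[(1)]
\item $\Phi(x_1,e_n)=\Phi(x_2,e_n)$;
\item $J(x_1,e_n)>0$, $J(x_2,e_n)>0$, and $J(x_3,e_n)<0$;
\item for $i=1,2$, the equation $\nu(x_i,\omega)=\nu(x_i,e_n)$ has only the solution
$\omega=e_n$.
\end{enumerate}
These properties persist for nearby metrics. Indeed, $T$ changes little in $C^2$,
and we restore (1) by moving $x_2$, using the inverse function theorem. Property (3)
persists near $e_n$ by (2), and elsewhere by compactness. Let $g$ be any metric in
this neighborhood.

The degree of $\nu(x,\cdot)$ does not depend on $x$, and at $x_1$ it equals one by
(2) and (3). As $\nu(x_3,\cdot)$ reverses orientation near $e_n$, it cannot be
injective. So $\nu(x_3,\omega)=\nu(x_3,\omega')$ for some $\omega\neq\omega'$. Since
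$\nu$ is odd in $\omega$, also $\omega'\neq-\omega$. The two corresponding discs
through $x_3$ are therefore distinct, and (i) is proved.

For (ii) we cancel singularities as Monard--Stefanov--Uhlmann~\cite{MSU} do at
conjugate points. In the interior of $X$, $R_g$ is a Fourier integral operator with
phase $\tau(t-T(x,\omega))$ and nonvanishing amplitude. Its canonical relation is
\[
\bigl\{(\omega,\,T,\,-\tau d_\omega T,\,\tau;\ x,\,\tau d_xT):\tau\neq0\bigr\},
\]
which is locally a canonical graph where $J\neq0$. Put $\xi_i=d_xT(x_i,e_n)$. By (1),
$(x_1,\xi_1)$ and $(x_2,\xi_2)$ are related to one and the same covector $\gamma$. By
(3), each is related only to $\gamma$ and to its image $\gamma'$ under
$(\omega,t)\mapsto(-\omega,-t)$. By (2), the part of $R_g$ taking $(x_2,\xi_2)$ to
$\gamma$ has a microlocal parametrix $Q$, which we cut off to a small conic
neighborhood of $\gamma$. Take a cutoff function $\chi$ equal to one near $0$, and a
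cutoff function $\chi_2$ equal to one near $x_2$ and zero near $x_1$. Set
\[
h_\lambda=\lambda^{n/4}e^{i\lambda\xi_1\cdot x}\chi\bigl(\sqrt\lambda(x-x_1)\bigr),
\qquad \tilde f_\lambda=h_\lambda-\chi_2QR_gh_\lambda .
\]
Modulo $O(\lambda^{-\infty})$, the two terms concentrate at $(x_1,\lambda\xi_1)$ and
$(x_2,\lambda\xi_2)$. So $R_g\tilde f_\lambda$ is $O(\lambda^{-\infty})$ microlocally
away from $\gamma$ and $\gamma'$. It is $O(\lambda^{-\infty})$ near $\gamma$ by the
choice of $Q$, and near $\gamma'$ because $R_gf(-\omega,-t)=R_gf(\omega,t)$. The two
terms have disjoint supports for large $\lambda$, so $\norm{\tilde f_\lambda}_{L^2}$
is bounded below. All $C^k$ norms grow polynomially. As $R_g$ is real, a fixed
multiple of the real or the imaginary part of $\tilde f_\lambda$ satisfies (ii).

Finally, let $f=\lambda^{-M}f_\lambda$, and choose $d$ so that
$\norm{f_\lambda}_{C^{\max\{N,K\}}}=O(\lambda^d)$, with $K$ as in
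Lemma~\ref{lem:quadratic}. For $M>d$ and large $\lambda$, the left side of
\eqref{eq:stability} is at least $\lambda^{-M}$. By Lemma~\ref{lem:quadratic} and
(ii), the right side is $O(\lambda^{-2\mu(M-d)})$. If $\mu>\frac12$, this is
impossible for large $M$, which proves (iii).
\end{proof}

\section{Without foliation} \label{sec:remarks}

One result of \cite{ALLS}, global rigidity for real-analytic conformal factors, holds
in every dimension with no further hypothesis.

\begin{prop}
Suppose $n\geq3$, the metrics $g$ and $g'=e^{2f}g$ are area simple, and
$\cA_g=\cA_{g'}$. Then $f$ vanishes to infinite order on $\partial X$. In particular,
$f=0$ if $f$ is real-analytic.
\end{prop}

\begin{proof}
Otherwise $f=(1-\abs{x})^k\tilde f$ near $\partial X$, with $\tilde f$ smooth and
$\tilde f(p)\neq0$ for some $p\in\partial X$. Exchanging the metrics if necessary,
assume $\tilde f(p)>0$. For $\omega=\alpha(p)$ and $t$ near $1$, we have $f>0$ on the
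interior of the disc $D'$ of $g'$ bounded by $c(\omega,t)$. By Lemma~\ref{lem:calib},
\[
\cA_g(\omega,t)\leq\operatorname{Area}_g(D')<\operatorname{Area}_{g'}(D')
=\cA_{g'}(\omega,t),
\]
a contradiction.
\end{proof}

Theorem~\ref{thm:counter} shows that the foliation hypothesis cannot be dropped from
the stability estimate. It does not produce an element of the kernel of $R_g$, and we
do not decide whether $R_g$ can fail to be injective for an area simple metric. We
have also treated only minimal hypersurfaces, and not the other elliptic curvature
conditions considered in \cite{ALLS}.

\begin{thebibliography}{99}

\bibitem{ABN} S.~Alexakis, T.~Balehowsky, and A.~Nachman,
\emph{Determining a Riemannian metric from minimal areas},
Adv. Math. \textbf{366} (2020), 107025.

\bibitem{ALLS} S.~Alvarez, T.~Lefeuvre, B.~Lowe, and G.~A.~Smith,
\emph{Foliated Plateau problems, surface Radon transforms, and boundary area
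rigidity in dimension three}, arXiv:2609.29470.

\bibitem{Beylkin} G.~Beylkin,
\emph{The inversion problem and applications of the generalized Radon transform},
Comm. Pure Appl. Math. \textbf{37} (1984), 579--599.

\bibitem{BMN} M.~Briane, G.~W.~Milton, and V.~Nesi,
\emph{Change of sign of the corrector's determinant for homogenization in
three-dimensional conductivity}, Arch. Ration. Mech. Anal. \textbf{173} (2004),
133--150.

\bibitem{BLST} L.~Busch, T.~Liimatainen, M.~Salo, and L.~Tzou,
\emph{Generalized boundary rigidity and minimal surface transform}, preprint, 2025.

\bibitem{Capdeboscq} Y.~Capdeboscq,
\emph{On a counter-example to quantitative Jacobian bounds},
J. \'Ec. polytech. Math. \textbf{2} (2015), 171--178.

\bibitem{CLT} C.~I.~C\^arstea, T.~Liimatainen, and L.~Tzou,
\emph{The Calder\'on problem on Riemannian surfaces and for minimal surfaces},
preprint, 2024.

\bibitem{DHL} M.~Dajczer, P.~A.~Hinojosa, and J.~H.~de~Lira,
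\emph{Killing graphs with prescribed mean curvature},
Calc. Var. Partial Differential Equations \textbf{33} (2008), 231--248.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HZ} A.~Homan and H.~Zhou,
\emph{Injectivity and stability for a generic class of generalized Radon transforms},
J. Geom. Anal. \textbf{27} (2017), 1515--1529.

\bibitem{Laugesen} R.~S.~Laugesen,
\emph{Injectivity can fail for higher-dimensional harmonic extensions},
Complex Variables Theory Appl. \textbf{28} (1996), 357--369.

\bibitem{LNR} J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{Extension of CR functions from boundaries in $\mathbb{C}^n\times\mathbb{R}$},
arXiv:1505.05255.

\bibitem{Maggi} F.~Maggi,
\emph{Sets of finite perimeter and geometric variational problems},
Cambridge University Press, 2012.

\bibitem{MSU} F.~Monard, P.~Stefanov, and G.~Uhlmann,
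\emph{The geodesic ray transform on Riemannian surfaces with conjugate points},
Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

\bibitem{Morrey} C.~B.~Morrey, Jr.,
\emph{On the analyticity of the solutions of analytic non-linear elliptic systems of
partial differential equations. I, II}, Amer. J. Math. \textbf{80} (1958), 198--237.

\bibitem{SU} P.~Stefanov and G.~Uhlmann,
\emph{Boundary rigidity and stability for generic simple metrics},
J. Amer. Math. Soc. \textbf{18} (2005), 975--1003.

\bibitem{Treves} F.~Treves,
\emph{Introduction to pseudodifferential and Fourier integral operators}, Vol.~1,
Plenum Press, 1980.

\end{thebibliography}

\end{document}
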